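\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{frontmatter}
\title{Chiral symmetry and the curvature of Regge trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Choun and Sin argued that the Regge trajectories of a bag model are linear only for massless quarks. Their argument uses a quantization of the string tension, which normalizability does not require. We prove a stronger statement for the full spectrum at fixed tension. For every quark mass $m>0$ and every angular momentum the radial trajectory is strictly concave, and the curvature of any three consecutive levels bounds $m$ from both sides. The proof rests on an exact quantization condition for the biconfluent Heun equation, whose phase is concave in the energy. The same condition gives a two-sided mass formula for all states, replaces the fits for the polynomial solutions by proven bounds, and shows that the positive levels of the Cornell potential have decreasing spacings.
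\end{abstract}
\end{frontmatter}

\section{Introduction}

A color flux tube of constant tension arranges the light hadrons on Regge trajectories,
\be \alpha' E^2=n+\beta , \label{regge}\ee
where $E$ is the hadron mass and $n$ an excitation number. The quarks in these hadrons are nearly massless, which is the basis of chiral symmetry. Choun and Sin \cite{CS} proposed a link between the two facts: in a bag model, Eq.~(\ref{regge}) should hold only if the quark mass $m$ vanishes. They kept only the polynomial solutions of the resulting Heun equation. This quantizes the string tension $b$, and their numerical fits then give a spectrum quadratic in the degree of the polynomial.

Bound states, however, exist for every $b$. The proposal must therefore be tested on the whole spectrum at fixed $b$ and $m$, for which no closed form is known.

In this paper we settle the question in that setting. We continue the wave function to imaginary radius, where the linear term produced by the quark mass becomes an imaginary potential of definite sign. The phase accumulated there fixes the spectrum exactly, and the definite sign makes it concave. As a result, for every $m>0$ and every angular momentum,
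\[ E_1^2-E_0^2>E_2^2-E_1^2>E_3^2-E_2^2>\cdots>8b . \]
Three collinear levels thus already force $m=0$, and three nearly collinear levels force $m$ to be small, see Eqs.~(\ref{curv}) and (\ref{mbound}). We then bound the masses themselves, locate the polynomial solutions within the spectrum, and extend the concavity to potentials with a Coulomb term.

\section{Quark-antiquark system with scalar confinement}

G\"ursey and collaborators \cite{Gursey} specialized the semi-relativistic Hamiltonian of Lichtenberg \textit{et al.} \cite{Lich} to equal masses and the scalar potential $S=br$:
\be
H^2=4\Big[\big(m+\tfrac12 br\big)^2-\frac1r\frac{\partial^2}{\partial r^2}r+\frac{L(L+1)}{r^2}\Big]. \label{H}
\ee
We use the variables
\be
x=\sqrt{b/2}\;r,\qquad \mu=m\sqrt{2/b},\qquad \epsilon=\frac{E^2}{2b},\qquad \lambda=\epsilon-\mu^2 . \label{units}
\ee
For the reduced radial function, $H^2\Psi=E^2\Psi$ is then the case $c=0$ of
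\be
-u''+\Big[\frac{L(L+1)}{x^2}+x^2+2\mu x-\frac cx\Big]u=\lambda u,\qquad u\sim x^{L+1}\ \ (x\to0). \label{rad}
\ee
We allow any real $L\ge0$, and we keep $c\geq0$ through Section~\ref{s:norm} for later use.

The potential grows at infinity, so the spectrum is a sequence of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, labelled by the number of nodes. By the min-max principle $\lambda_n$ is continuous in $(\mu,c)$, increases strictly with $\mu$ and $L$, and decreases with $c$. At $\mu=c=0$ it equals
\be e_n=4n+2L+3,\qquad\hbox{that is,}\qquad E^2=4b\big(2n+L+\tfrac32\big). \label{free}\ee

The quantization of $b$ proposed in \cite{CS} was developed further in \cite{C2,CS2}. Amore and Fern\'andez \cite{AF,F} have stressed, for the same radial equation, that such conditions only pick out isolated levels of different Hamiltonians. They computed other levels numerically, but this does not decide whether $m>0$ is compatible with Eq.~(\ref{regge}).

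The level-spacing theorems of potential models \cite{GM,Martin} mainly concern nodeless states as functions of $L$. For radial spacings Martin's review \cite{Martin} reports only partial results, such as a criterion for $L=0$ to first order about the oscillator \cite{MRT}. At $L=0$ our eigenfunctions are Hermite functions, whose zeros were studied in \cite{EM}. Concavity of meson trajectories has also been advocated from data and approximate formulas \cite{Chen}. We know of no earlier proof that covers all couplings, all $n$ and all $L$.

\section{Heun's equation on the imaginary axis}

The substitution $u=x^{L+1}e^{-(x+\mu)^2/2}p(x)$ turns Eq.~(\ref{rad}) into the biconfluent Heun equation
\be
xp''+(2L+2-2\mu x-2x^2)p'+\big[(\epsilon-2L-3)x-2\mu(L+1)+c\big]p=0 . \label{heun}
\ee
The regular solution is $u=x^{L+1}F(x)$, where $F(0)=1$ and $F$ is entire in $x,\lambda,\mu,c$. Its continuation $v(y)=y^{L+1}F(iy)$ obeys
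\be
v''=qv,\qquad q=\frac{L(L+1)}{y^2}+y^2+\lambda-iW,\qquad W=2\mu y+\frac cy\ge0 . \label{rot}
\ee
Quantizing a spectrum through a rotated problem is an idea of Sibuya and Voros \cite{Sibuya,Voros}, reviewed in \cite{DDT}. What we add is the use of the sign of $W$ to control the level spacings.

We need the Liouville--Green theorem (\cite{Olver}, Ch.~6, Theorem~11.1). It states that $u''=(Q_0+Q_1)u$ has a solution $Q_0^{-1/4}\exp(-\int Q_0^{1/2})\,(1+\eta)$ with $|\eta|$ and $|Q_0^{-1/2}\eta'|$ at most $e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|Q_0^{-1/4}(Q_0^{-1/4})''-Q_1Q_0^{-1/2}|$ along a path to infinity on which ${\rm Re}\int Q_0^{1/2}$ does not decrease.

Take $Q_0=(x+\mu)^2-\epsilon$, so that the integrand is $O(|x|^{-2})$. From a distant point of the first quadrant, an admissible path follows the circle $|x+\mu|={\rm const}$ to the real axis and then runs to $+\infty$. Hence the solution of Eq.~(\ref{rad}) that decays on the positive axis satisfies
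\be
\psi(x)=x^{(\epsilon-1)/2}e^{-(x+\mu)^2/2}\,[1+O(1/x)],\qquad 0\le\arg x\le\pi/2 . \label{psi}
\ee

On the ray $y>0$ the same theorem gives a solution $\tilde v=y^{-(\epsilon+1)/2}e^{-(y-i\mu)^2/2}[1+O(1/y)]$ of Eq.~(\ref{rot}), locally uniformly for complex $(\lambda,\mu,c)$. Let $2C=v'\tilde v-v\tilde v'$. Integrating $(v/\tilde v)'=2C/\tilde v^2$ gives
\be
C=\lim_{Y\to\infty}v(Y)\,Y^{-(\epsilon-1)/2}e^{-(Y-i\mu)^2/2}. \label{C}
\ee
This is a locally uniform limit of entire functions of the parameters, so all parameter derivatives converge too.

Now let $\lambda>0$ and $\mu,c\ge0$. Then $v(Y)\neq0$. Otherwise, multiplying Eq.~(\ref{rot}) by $\bar v$ would give $\int_0^Y(|v'|^2+{\rm Re}\,q\,|v|^2)dy=0$, although ${\rm Re}\,q>0$. The same argument on $(0,\infty)$ shows that $C\ne0$. We can therefore define
\be
\delta_Y=\arg v(Y)+\mu Y,\qquad \delta=\arg C=\lim_{Y\to\infty}\delta_Y , \label{delta}
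\ee
with the continuous branches that vanish at $\mu=c=0$.

To study this phase, let $h_Y=-d^2/dy^2+L(L+1)/y^2+y^2$ on $(0,Y)$, with a Dirichlet condition at $Y$. Put
\[ K=(h_Y+\lambda)^{-1},\qquad B=K^{1/2}WK^{1/2}. \]
The operator $K$ is positive and of trace class, and $B\geq0$ is bounded by Hardy's inequality. The resolvent $R=(h_Y+\lambda-iW)^{-1}=K^{1/2}(1-iB)^{-1}K^{1/2}$ splits as
\be
R=R_1+iR_2,\qquad R_1=K^{1/2}\frac1{1+B^2}K^{1/2}\ge0,\qquad R_2=K^{1/2}\frac B{1+B^2}K^{1/2}\ge0 . \label{R}
\ee
Its kernel is $v(y_<)f(y_>)/v(Y)$, where $f$ solves Eq.~(\ref{rot}) with $f(Y)=0$ and $f'(Y)=-1$.

Let a dot denote $\partial_\lambda$ or $\partial_\mu$. We integrate $(f\dot v'-f'\dot v)'=\dot q fv$ over $(0,Y)$. The origin does not contribute, because $f=O(y^{-L})$ and $\dot v=O(y^{L+3})$. The result is the differential form of the Jost--Pais identity \cite{JP},
\be \dot v(Y)/v(Y)=\Tr(\dot q R). \label{JP}\ee
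Since $\partial_\lambda q=1$ and $\partial_\lambda R=-R^2$, taking imaginary parts gives
\be
\partial_\lambda\delta_Y=\Tr R_2\ge0,\qquad \partial_\lambda^2\delta_Y=-2\Tr (R_1R_2)\le0 . \label{key}
\ee
The phase is thus nondecreasing and concave for $\lambda>0$.

\section{Normalizable solutions for arbitrary string tension}\label{s:norm}

Let $\lambda_n>0$. At this eigenvalue $u$ is a real multiple of $\psi$, since $u$ is real on the positive axis. Put $x=iY$ in Eq.~(\ref{psi}) and use $u(iY)=e^{i\pi(L+1)/2}v(Y)$. Comparison with Eq.~(\ref{C}) shows that
\[ \tfrac14(\epsilon_n-2L-3)-\delta(\lambda_n)/\pi \]
is an integer. To find it, move the parameters from $(0,0)$ to $(\mu,0)$ and then to $(\mu,c)$. The eigenvalue first increases from $e_n$ and then decreases to its final value, so it stays positive. The integer is continuous along the path and equals $n$ at the start. We obtain the exact quantization condition
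\be
\lambda_n+\mu^2=4n+2L+3+\frac4\pi\,\delta(\lambda_n) , \label{Q}
\ee
with no restriction on $b$.

Let $d_n=\lambda_{n+1}-\lambda_n$. Taking the first and second divided differences of Eq.~(\ref{Q}) with respect to $\lambda$, we get from the mean value theorem
\be
1-\frac4{d_n}=\frac4\pi\,\delta'(\xi_1),\qquad
\frac{d_n-d_{n+1}}{d_nd_{n+1}(d_n+d_{n+1})}=-\frac{\delta''(\xi_2)}{2\pi}. \label{dd}
\ee
Here primes denote $\partial_\lambda$, and $\xi_1\in(\lambda_n,\lambda_{n+1})$, $\xi_2\in(\lambda_n,\lambda_{n+2})$.

\section{The phase at small quark mass}

We set $c=0$ until Section~\ref{s:coul}. The bounds for arbitrary mass will all be expressed through the function
\[ \tau(\lambda)=\tau_L(\lambda)=\partial_\mu\delta\,|_{\mu=0}, \]
which we now determine. Write $B=\mu A$ with $A=2K^{1/2}yK^{1/2}$, and let $1/s_{k,Y}$ be the eigenvalues of $A$ in decreasing order. Eq.~(\ref{JP}) gives $\partial_\mu\delta_Y=Y-\Tr[A(1+\mu^2A^2)^{-1}]$. Therefore
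\be
\delta_Y=\mu Y-\sum_k\arctan\frac{\mu}{s_{k,Y}},\qquad \tau=\lim_{Y\to\infty}\tau_Y,\qquad \tau_Y=Y-2\Tr(yK). \label{arct}
\ee

Let $X_n$ be the mean value of $x$ in the oscillator state $(n,L)$. First-order perturbation theory gives $\lambda_n=e_n+2\mu X_n+O(\mu^2)$, so Eq.~(\ref{Q}) implies
\be \tau(e_n)=\frac\pi2X_n . \label{nodes}\ee
Next, $\tau_Y'=2\Tr(yK^2)=2\int_0^\infty te^{-\lambda t}\Tr(ye^{-th_Y})dt$. The Dirichlet heat kernels increase to that of the half-line, so
\be
\tau'(\lambda)=2\int_0^\infty te^{-\lambda t}\,T_L(t)\,dt=2\sum_{k\geq0}\frac{X_k}{(\lambda+e_k)^2},\qquad T_L(t)=\Tr(ye^{-th_\infty}). \label{tau}
\ee

Eqs.~(\ref{nodes}) and (\ref{tau}) fix $\tau$ in terms of the $X_n$. These follow from orthogonality and the Laguerre identity $L_n^{\alpha}=\sum_k(-1)^k\binom{1/2}{k}L_{n-k}^{\alpha+1/2}$ with $\alpha=L+\frac12$:
\be
X_n=\frac{\Gamma(M+1)}{\Gamma(M+\frac12)}\sum_{k=0}^n\binom{1/2}{k}^{2}\prod_{i=0}^{k-1}\frac{n-i}{M-i},\qquad M=n+L+1 . \label{X}
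\ee
For $i\le n$ the factor $(n-i)/(M-i)$ lies in $[0,1]$ and within $i/M$ of $n/M$. The product, taken as zero for $k>n$, thus differs from $(n/M)^k$ by at most $\min(1,k^2/M)$. As $\binom{1/2}{k}^2=O(k^{-3})$, we have uniformly in $n$ and $L$
\be
X_n=\sqrt M\,\Big[\Phi\Big(\frac nM\Big)+O\Big(\frac{\log 2M}M\Big)\Big],\qquad \Phi(z)={}_2F_1\big(-\tfrac12,-\tfrac12;1;z\big). \label{Xas}
\ee
The function $\Phi$ has a bounded derivative on $[0,1]$, with $\Phi(0)=1$ and $\Phi(1)=4/\pi$.

We turn to bounds on $\tau$. By the Feynman--Kac formula the centrifugal term lowers the heat kernel. Mehler's formula then gives
\[
T_L(t)\le T_0(t)=\int_0^\infty\frac{e^{-y^2\tanh t}-e^{-y^2\coth t}}{\sqrt{2\pi\sinh2t}}\;y\,dy=\frac{(\sinh 2t)^{-3/2}}{\sqrt{2\pi}}<\frac{t^{-3/2}}{4\sqrt\pi}.
\]
Inserting this in Eq.~(\ref{tau}) and its derivative, we find
\be
0<\tau'<\tfrac12\lambda^{-1/2},\qquad 0<-\tau''<\tfrac14\lambda^{-3/2},\qquad \tau>\sqrt\lambda . \label{t1}
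\ee
The last inequality holds because $\tau-\sqrt\lambda$ is decreasing and, by Eqs.~(\ref{nodes}) and (\ref{Xas}), tends to zero along $\lambda=e_n$. For $L=0$, Eq.~(\ref{tau}) reduces to a beta integral and $\tau_0=2\Gamma(\frac{\lambda+3}4)/\Gamma(\frac{\lambda+1}4)$.

For $\lambda\ge e_0$ there are opposite bounds. First, $X_0^2\le\langle x^2\rangle=e_0/2$, so
\[ \tau-\sqrt\lambda\le\tau(e_0)-\sqrt{e_0}\le\Big(\frac{\pi}{2\sqrt2}-1\Big)\sqrt\lambda . \]
Second, $X_k>\frac2\pi\sqrt{e_k}$ by Eqs.~(\ref{nodes}) and (\ref{t1}). The function $\sqrt s/(\lambda+s)^3$ decreases for $s\ge\lambda/5$, and the largest $e_k\le\lambda$ lies in this range. Hence
\[
-\tau''\ge\frac8\pi\sum_k\frac{\sqrt{e_k}}{(\lambda+e_k)^3}\ge\frac2\pi\int_\lambda^\infty\frac{\sqrt s\,ds}{(\lambda+s)^3}.
\]
The integral equals $\frac\pi{16}\lambda^{-3/2}$, and we conclude that
\be
\tau\le\frac{\pi}{2\sqrt2}\sqrt\lambda,\qquad -\tau''\ge\tfrac18\lambda^{-3/2}\qquad(\lambda\ge e_0). \label{t2}
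\ee

\section{Necessity of vanishing quark mass}

Let $\mu>0$ be arbitrary. From $2\sqrt\lambda\,y\le y^2+\lambda\le h_Y+\lambda$ we get $\|B\|\le\mu/\sqrt\lambda$, and so $\lambda/\epsilon\le(1+B^2)^{-1}\le1$. By Eq.~(\ref{R}),
\[
\frac\lambda\epsilon K\le R_1\le K,\qquad \frac\lambda\epsilon\,2\mu KyK\le R_2\le2\mu KyK .
\]
The trace of a product of two positive operators is monotone in each factor. We insert these bounds in Eq.~(\ref{key}), use $\tau_Y'=2\Tr(yK^2)$ and $\tau_Y''=-4\Tr(yK^3)$, and let $Y\to\infty$:
\be
\frac\lambda\epsilon\,\mu\tau'\le\delta'\le\mu\tau',\qquad
\frac{\lambda^2}{\epsilon^2}\,\mu|\tau''|\le-\delta''\le\mu|\tau''| . \label{dbounds}
\ee
All eigenvalues exceed $e_0$. In that range Eqs.~(\ref{t1}) and (\ref{t2}) give
\[
0<\delta'\le\frac{\mu}{2\sqrt\lambda},\qquad
\frac{\lambda^2}{2\epsilon^2}\le-\frac{4\lambda^{3/2}}\mu\,\delta''\le1 .
\]
Substituting in Eq.~(\ref{dd}) and restoring the units (\ref{units}), we arrive at our main result.

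\medskip\noindent
\textit{Let $b>0$, $m>0$ and $L\ge0$, and let $D_n=E_{n+1}^2-E_n^2$ be the radial spacings of the model (\ref{H}). Then
\be D_0>D_1>D_2>\cdots,\qquad \lim_{n\to\infty}D_n=8b . \label{main}\ee
Moreover, for each $n$ there is an $E$ between $E_n$ and $E_{n+2}$ such that, with $P=\sqrt{E^2-4m^2}$,
\be
\frac{P^4}{2E^4}\,m\;\le\;8\pi bP^3\,\frac{D_n-D_{n+1}}{D_nD_{n+1}(D_n+D_{n+1})}\;\le\;m . \label{curv}
\ee
In particular, if any three points $(n,E_n^2)$ of one radial trajectory are collinear, the quark mass must vanish.}
\medskip

The conclusion is stable under small departures from linearity. Since $D_n>8b$ and $P^2>2be_n$, the left inequality in Eq.~(\ref{curv}) gives
\be
m\le\frac{\pi E_{n+2}^4}{64\,b^2\sqrt{2b(4n+2L+3)}}\;\big(2E_{n+1}^2-E_n^2-E_{n+2}^2\big). \label{mbound}
\ee

\section{Mass formula}

We next bound the phase itself. By the min-max principle, $s_{k,Y}$ decreases as $Y\to\infty$ to the $k$-th eigenvalue $s_k(\lambda)$ of the half-line problem
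\be (h_\infty+\lambda)w=2s\,yw . \label{sturm}\ee
These eigenvalues are simple. With averages taken in the state $w$, the Hellmann--Feynman theorem gives $s_k'=1/(2\langle y\rangle)$.

Two identities constrain $\langle y\rangle$. Multiplying Eq.~(\ref{sturm}) by $w'$ and integrating gives, for normalized $w$,
\[ 2\langle y\rangle-2s=w'(0)^2+2L(L+1)\langle y^{-3}\rangle\ge0, \]
where the last term is absent for $L=0$. The virial theorem sets the kinetic and centrifugal energy equal to $\langle y^2\rangle-s\langle y\rangle$, so that
\[ 3s\langle y\rangle=2\langle y^2\rangle+\lambda\ge2\langle y\rangle^2 . \]
Thus $s\le\langle y\rangle\le\frac32s$, which means
\be \frac23\le\frac{d(s_k^2)}{d\lambda}\le1 . \label{s2}\ee

Since $t-\arctan t$ is increasing, monotone convergence in Eq.~(\ref{arct}) gives
\[ \delta-\mu\tau=\sum_k\Big(\frac\mu{s_k}-\arctan\frac\mu{s_k}\Big). \]
Let $\chi_k$ be the normalized eigenvectors of $A$ on the half-line. Then $w_k=K^{1/2}\chi_k$ solves Eq.~(\ref{sturm}) with $2s_k\langle y\rangle\|w_k\|^2=1$. By Eq.~(\ref{tau}),
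\[ \tau'=\Tr(K^{1/2}AK^{1/2})=\sum_k\frac{\|w_k\|^2}{s_k}=\sum_k\frac{s_k'}{s_k^2}. \]
Integrating this from $\lambda$ to any $\tilde\lambda\geq\lambda$, we obtain
\be
\delta(\lambda)-\mu\tau(\tilde\lambda)=\sum_k\Big[\frac\mu{s_k(\tilde\lambda)}-\arctan\frac\mu{s_k(\lambda)}\Big]. \label{id}
\ee

For an upper bound take $\tilde\lambda=\epsilon$. By Eq.~(\ref{s2}), $s_k(\epsilon)^2\ge s_k(\lambda)^2+\frac23\mu^2$. Also $\arctan t\ge t(1+\frac23t^2)^{-1/2}$ for $t\ge0$, as one sees by comparing derivatives and using $(1+\frac23t^2)^{3/2}\ge1+t^2$. Hence no term of the sum is positive.

For a lower bound take $\tilde\lambda=\epsilon-t^2$ and average over $0\le t\le\mu$. Now no term is negative, because Eq.~(\ref{s2}) gives
\[
\int_0^\mu\frac{dt}{s_k(\epsilon-t^2)}\ge\int_0^\mu\frac{dt}{\sqrt{s_k(\lambda)^2+\mu^2-t^2}}=\arctan\frac{\mu}{s_k(\lambda)} .
\]
We have shown that
\be \int_0^\mu\tau(\epsilon-t^2)\,dt\le\delta(\lambda)\le\mu\tau(\epsilon). \label{sandwich}\ee
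As $\tau$ is positive and concave, $\tau(\epsilon-t^2)\ge(1-t^2/\epsilon)\tau(\epsilon)$. Eq.~(\ref{Q}) then yields the following formula.

\medskip\noindent
\textit{Every level of the model (\ref{H}) satisfies
\be
E^2=4b\big(2n+L+\tfrac32\big)+\frac{8\theta}\pi\,m\sqrt{2b}\;\tau_L\Big(\frac{E^2}{2b}\Big),\qquad 1-\frac{4m^2}{3E^2}\le\theta\le1 . \label{mass}
\ee}

\noindent
With Eqs.~(\ref{t1}) and (\ref{t2}) this has the elementary consequence
\be
\frac8\pi\Big(1-\frac{4m^2}{3E^2}\Big)\,mE\;\le\;E^2-4b\big(2n+L+\tfrac32\big)\;\le\;2\sqrt2\;mE . \label{simple}
\ee
The constants $8/\pi\approx2.55$ and $2\sqrt2\approx2.83$ are optimal. By Eq.~(\ref{Xas}) they are approached at small $m$ for $n\to\infty$ and for $L\to\infty$, respectively. The mass correction is therefore of order $m\sqrt{b(n+L)}$ for high excitations, and the limit $m\to0$ is regular.

Orbital trajectories cannot be straight for $m>0$ either. The $s_{k,Y}$ increase with $L$, so $\delta$ is nondecreasing in $L$ by Eq.~(\ref{arct}). It is strictly increasing in $\lambda$, and $\lambda_n$ increases strictly with $L$. Eq.~(\ref{Q}) then gives
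\be E_{n,L+1}^2-E_{n,L}^2>4b\qquad\hbox{for all } n,L . \ee
But Eq.~(\ref{simple}) gives $E_{n,L}^2/L\to4b$, so the step cannot be constant.

\section{Quantized values of $b$}

We can now locate the solutions studied in \cite{CS}. Eq.~(\ref{heun}) has a solution $\sum p_kx^k$ of degree $N$ exactly when $\epsilon=2N+2L+3$ and
\[
(k+1)(k+2L+2)\,p_{k+1}+2(N-k+1)\,p_{k-1}=2\mu(k+L+1)\,p_k,\qquad 0\le k\le N,
\]
with $p_{-1}=p_{N+1}=0$. So $\mu$ is an eigenvalue of a tridiagonal matrix with zero diagonal and positive off-diagonal entries; compare \cite{CDW,AF}. Its $N+1$ eigenvalues are real, simple and symmetric about zero, and $\lceil N/2\rceil$ of them are positive.

On the other hand, $\epsilon_n$ increases strictly with $\mu$ from $e_n$. It takes the value $2N+2L+3$ at a positive $\mu$ only if $n<N/2$, and then only once. There are $\lceil N/2\rceil$ such $n$, so each belongs to exactly one positive root.

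Put $j=N-2n$. Eq.~(\ref{mass}) becomes $\theta\mu\tau(\epsilon)=\pi j/2$, with $1-\theta\le\mu^2/(3\epsilon)<\frac13$. Since $\tau(\epsilon)>\sqrt\epsilon$, we get $\mu<3\pi j/(4\sqrt\epsilon)$ and hence $1-\theta<2j^2/\epsilon^2$. Recalling that $b/m^2=2/\mu^2$, we obtain all the roots.

\medskip\noindent
\textit{The polynomial solution of degree $N$ with $n<N/2$ nodes occurs at
\be
\frac b{m^2}=\frac{8\theta^2}{\pi^2j^2}\,\tau_L(2N+2L+3)^2,\qquad
\max\Big\{\frac23,\;1-\frac{2j^2}{(2N+2L+3)^2}\Big\}<\theta\le1 . \label{bq}
\ee}

\noindent
Even for $N=1$, $L=0$ the upper bound is $128/\pi^3\approx4.13$, against the exact value $4$.

The largest root, which was fitted in \cite{CS}, has $j=1$ for odd $N$ and $j=2$ for even $N$. This explains the factor $1/4$ observed there. The value $\tau_L(2N+2L+3)$ lies between $\frac\pi2X_{\lfloor N/2\rfloor}$ and $\frac\pi2X_{\lceil N/2\rceil}$. For this root Eq.~(\ref{Xas}) therefore gives, uniformly in $N$ and $L$,
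\be
\frac b{m^2}=\frac{N+2L}{j^2}\,\Phi\Big(\frac N{N+2L}\Big)^2+O\big(\log(N+L+1)\big). \label{bas}
\ee
Thus $j^2b/m^2$ behaves as $16N/\pi^2$ for $L\ll N$ and as $2L$ for $N\ll L$, where the fits have $8N/5$ and $48L/25$. The quadratic growth of $E^2$ in \cite{CS} comes from evaluating each level at a different tension.

\section{Coulomb term and the Cornell potential}\label{s:coul}

Finally, consider the eigenvalues $\Lambda_n$ of
\be
-\frac{d^2}{dr^2}+\frac{L(L+1)}{r^2}+\omega^2r^2+gr-\frac ar,\qquad g>0,\quad \omega,a,L\ge0 , \label{gen}
\ee
and suppose that $\Lambda_n>0$. For $\omega>0$ this is Eq.~(\ref{rad}) with $x=\sqrt\omega\,r$. Eqs.~(\ref{key}) and (\ref{dd}) give
\be
\frac{d_n-d_{n+1}}{d_nd_{n+1}(d_n+d_{n+1})}=\frac1\pi\lim_{Y\to\infty}\Tr(R_1R_2). \label{gdd}
\ee
Both sides scale as an inverse squared eigenvalue. We may therefore read Eq.~(\ref{gdd}) in the original units, with $d_n=\Lambda_{n+1}-\Lambda_n$ and
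\[
R^{-1}=\mathcal L=-\frac{d^2}{dy^2}+\frac{L(L+1)}{y^2}+\omega^2y^2+\xi-iW,\qquad W=gy+\frac ay ,
\]
for some $\xi\in(\Lambda_n,\Lambda_{n+2})$.

From Eq.~(\ref{R}) and $K\le1/\xi$ we have $R_1\ge\xi R^*R$ and $R_2=RWR^*$. Fix a smooth $\chi\ne0$ with compact support in $(0,1)$, and let $Y>1$. The trace of a positive operator is at least its expectation value in any one state. Choosing the state $\mathcal L^{*2}\chi$ gives
\[
\Tr(R_1R_2)\ge\xi\Tr(R^2WR^{*2})\ge\xi\,\frac{(\chi,W\chi)}{\|\mathcal L^{*2}\chi\|^2}>0 .
\]
This bound does not depend on $Y$, so $d_n>d_{n+1}$ for $\omega>0$.

As $\omega\to0$ the eigenvalues decrease to their values at $\omega=0$, by the min-max principle. If $\Lambda_n>0$ at $\omega=0$, then $\xi$ stays in a compact subset of $(0,\infty)$ and the bound stays away from zero. The strict inequality survives the limit, and we have proved the following.

\medskip\noindent
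\textit{For the operator (\ref{gen}),
\be \Lambda_{n+1}-\Lambda_n>\Lambda_{n+2}-\Lambda_{n+1}\qquad\hbox{whenever }\Lambda_n>0 . \label{cornell}\ee}

\noindent
The case $\omega=0$ covers, for every $L$, all positive levels of the Cornell potential and all levels of the linear potential. We make no claim about the finitely many levels with $\Lambda_n\le0$.

The result also applies to the bag model with scalar potential $S=br-\kappa/r$, $\kappa\geq0$. Expanding $(m+\frac12S)^2$ gives Eq.~(\ref{gen}) with $\omega=b/2$, $g=mb$, $a=m\kappa$ and $\Lambda=E^2/4-m^2+\kappa b/2$, while $L(L+1)$ is shifted by $\kappa^2/4$. The radial trajectories are exactly linear for $m=0$. For $m>0$ they are strictly concave over all levels with $E>2m$.

\section{Conclusion}

We have shown that in the bag model (\ref{H}) any nonzero quark mass bends every radial trajectory downward at every level. The bending is bounded above and below in terms of $m$ by Eq.~(\ref{curv}). This establishes the link between linear trajectories and chiral symmetry proposed in \cite{CS}, from three levels only and without quantizing the string tension.

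The result also limits what that link means. The model confines for every $m$, and its trajectories always approach the massless slopes, so confinement alone does not require $m=0$. Exact linearity does, and approximate linearity bounds $m$ through Eq.~(\ref{mbound}). Unequal quark masses and vector potentials make the effective potential depend on the energy, and they remain to be treated.

\end{document}
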